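\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The prolific backbone decomposition\\ from a single line of descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the backbone decomposition for supercritical superprocesses of Berestycki, Kyprianou and Murillo-Salas \cite{BKM}. Seen from one line of descent, the rest of the dressed backbone is a Poisson point process. One application of Campbell's formula then identifies all finite-dimensional distributions. The argument also covers non-explosive branching mechanisms of infinite mean in the presence of spatial motion, a case left open in \cite{BKM}.
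\end{abstract}

\section{Introduction}

Evans and O'Connell \cite{EO} represented a supercritical superprocess with quadratic branching as a subcritical superprocess fed by immigration from a branching particle system, now called the {\it backbone}. Engl\"ander and Pinsky \cite{EP} allowed the branching to depend on space. For general branching mechanisms without spatial motion, Duquesne and Winkel \cite{DW} gave a pathwise version with three kinds of immigration, and Bertoin et al.\ \cite{BFM} interpreted the backbone as the set of prolific individuals. The pathwise decomposition with both a general mechanism and a spatial motion is the main theorem of Berestycki et al.\ \cite{BKM}.

The proof in \cite{BKM} has two parts. The first computes the Laplace functional at one time. It conditions on the whole backbone, then on the first branching time, removes the two resulting exponential weights by Feynman--Kac transformations, and proves uniqueness for the new equation by a Lipschitz estimate. The second obtains the Markov property of the mass from that of the pair formed by mass and backbone, together with a Poissonisation identity. Kyprianou et al.\ \cite{KPR} carried this method over to spatially dependent mechanisms, which we do not consider; see also \cite{EKW,CRY}. Fekete et al.\ \cite{FFK} later gave an approach through coupled stochastic differential equations. Without spatial motion, there are also the approaches of Lambert and Uribe Bravo \cite{LU}, through trees coded by L\'evy processes, and of Foucart and H\'enard \cite{FH}, through intertwined generators and the Pitman--Rogers theorem.

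In this paper we condition on much less than the whole backbone, namely on the trajectory of the line of first children. Immigrants and younger siblings then arrive as a single Poisson point process. Campbell's formula expresses the Laplace functional as the mean of one exponential, and the fundamental theorem of calculus turns this into the equation defining the superprocess. No first-branching equation or Lipschitz estimate appears. The computation is the same for several observation times as for one, so the second part of the proof in \cite{BKM} is not needed at all: the Markov property and Poissonisation are read off from the answer. A final section uses Osgood's uniqueness criterion to remove the finite mean assumption, which \cite{BKM} does only in the absence of motion.

Several ingredients are borrowed. The function $u^*+\lambda^*(1-w)$ of Theorem \ref{key} comes from \cite{EO,BKM}. The picture of the prolific tree as one infinite line, with copies of itself grafted at Poisson times, appears in the non-spatial setting in \cite{LU}. The identity (\ref{algebra}) is a form of an identity in \cite{BKM}, and it is also the formula for the joint branching mechanism in \cite{FH}, where two of the three kinds of immigration are merged as they are here. Our contribution is the route from the line of descent to the finite-dimensional distributions. We use no result of \cite{BKM}.

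Section \ref{prelim} collects the standard facts that we need. Section \ref{decomp} defines the dressed backbone, states the key formula and deduces the decomposition from it. Section \ref{proofs} proves the key formula and treats infinite mean.

\section{Preliminaries}\label{prelim}

\subsection{The superprocess at several times}

Let $\xi$ be a conservative diffusion on $\R^d$ with semi-group $\cP$, and write $E_{r,x}$ for expectation when $\xi$ starts from $x$ at time $r$. As in \cite{BKM}, any conservative Borel right process on a Lusin space would serve equally well. Let $bp(\R^d)$ be the set of bounded, non-negative, measurable functions and $\mathcal{M}_F(\R^d)$ the set of finite measures. We write $\la f,\mu\ra=\int f\,\dd\mu$ and $\|\mu\|=\la1,\mu\ra$. A branching mechanism is a function
\begin{equation}\label{psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y\mathbf{1}_{\{y<1\}})\,\Pi(\dd y),\qquad\lambda\geq0,
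\end{equation}
with $\alpha\in\R$, $\beta\geq0$ and $\int(1\wedge y^2)\Pi(\dd y)<\infty$.

We take the following existence theorem as known \cite{D,Fitz,Li}. If $\psi'(0+)>-\infty$ and $f\in bp(\R^d)$, then on every bounded time interval the equation
\begin{equation}\label{mild}
V_tf+\int_0^t\cP_s[\psi(V_{t-s}f)]\,\dd s=\cP_tf
\end{equation}
has exactly one bounded non-negative solution. Moreover, there is a right-continuous Markov process $X$ in $\mathcal{M}_F(\R^d)$, the $(\cP,\psi)$-{\it superprocess}, whose laws $\mathbb{P}_\mu$ satisfy
\begin{equation}\label{laplace}
\mathbb{E}_\mu(e^{-\la f,X_t\ra})=e^{-\la V_tf,\mu\ra}.
\end{equation}

From now on, fix times $0=t_0<t_1<\dots<t_k=T$ and functions $f_0,\dots,f_k\in bp(\R^d)$. The contribution of a measure-valued path $\omega$ that is launched at time $r$ is
\[
\Phi_r(\omega)=\sum_{i:\,t_i\geq r}\la f_i,\omega_{t_i-r}\ra .
\]
The next lemma is classical (see \cite[Chapter II]{LG}). We include its proof for completeness.

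\begin{lemma}\label{fdd}
The equation
\begin{equation}\label{multi}
u_r+\int_r^T\cP_{s-r}[\psi(u_s)]\,\dd s=\sum_{i:\,t_i\geq r}\cP_{t_i-r}f_i,\qquad 0\leq r\leq T,
\end{equation}
has exactly one bounded non-negative solution, and $\mathbb{E}_\mu(e^{-\Phi_r(X)})=e^{-\la u_r,\mu\ra}$.
\end{lemma}

\begin{proof}
For $t_{j-1}\leq r<t_j$, apply $\cP_{t_j-r}$ to the equation at time $t_j$ and subtract the result from the equation at time $r$. This shows that (\ref{multi}) is equivalent to $u_T=f_k$ together with
\[
u_r+\int_r^{t_j}\cP_{s-r}[\psi(u_s)]\,\dd s=\cP_{t_j-r}u_{t_j}+f_{j-1}\mathbf{1}_{\{r=t_{j-1}\}}.
\]
By existence and uniqueness for (\ref{mild}), this is in turn equivalent to the recursion
\begin{equation}\label{rec}
u_T=f_k,\qquad u_r=V_{t_j-r}u_{t_j}+f_{j-1}\mathbf{1}_{\{r=t_{j-1}\}}\quad(t_{j-1}\leq r<t_j).
\end{equation}
The last claim follows by backward induction on $j$, using (\ref{laplace}) and the Markov property at time $t_j-r$.
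\end{proof}

\subsection{Supercriticality}\label{super}

Our standing assumptions are those of \cite{BKM}:
\begin{equation}\label{ass}
\psi'(0+)<0,\qquad\psi(\infty)=\infty,\qquad\int_{0+}\frac{\dd\lambda}{|\psi(\lambda)|}=\infty .
\end{equation}
Except in Sections \ref{infinite} and \ref{infproof}, we also assume that $\psi'(0+)>-\infty$.

By convexity, $\psi$ has a unique root $\lambda^*>0$. The function $\psi^*(\lambda)=\psi(\lambda+\lambda^*)$ is again of the form (\ref{psi}), with the same $\beta$, with L\'evy measure $e^{-\lambda^*y}\Pi(\dd y)$, and with $\psi^{*\prime}(0)=\psi'(\lambda^*)\in(0,\infty)$. We write $\mathbb{P}^*_\mu$, $V^*$ and $u^*$ for the objects above when $\psi$ is replaced by $\psi^*$.

The law $\mathbb{P}^*_\mu$ is also that of $X$ conditioned on $\mathcal{E}=\{\lim_{t\to\infty}\|X_t\|=0\}$, which is how it is introduced in \cite{BKM}. Indeed, $\mathbb{P}_\mu(\mathcal{E})=e^{-\lambda^*\|\mu\|}$ by Grey \cite{G}, and $u^*+\lambda^*$ solves (\ref{multi}) with $f_k+\lambda^*$ in place of $f_k$. The Markov property at time $T$ and Lemma \ref{fdd} therefore give
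\[
\mathbb{E}_\mu(e^{-\Phi_0(X)}\mid\mathcal{E})=e^{\lambda^*\|\mu\|}\,\mathbb{E}_\mu(e^{-\Phi_0(X)-\lambda^*\|X_T\|})=e^{-\la u^*_0,\mu\ra}.
\]

\subsection{The measures $\mathbb{N}^*_x$}

These measures are needed only when $\beta>0$. In that case $\int^\infty\dd\lambda/\psi^*(\lambda)<\infty$, and the Dynkin--Kuznetsov measures of the $(\cP,\psi^*)$-superprocess exist; see \cite{DK}, \cite[Chapter 8]{Li} and the discussion in \cite[Section 2.3]{CRY}. They are $\sigma$-finite measures $\mathbb{N}^*_x$ on paths, under which $(X_t)_{t>0}$ is Markov with the transition probabilities of $\mathbb{P}^*$, and $\mathbb{N}^*_x(1-e^{-\la f,X_t\ra})=V^*_tf(x)$ for $t>0$. For $t_{j-1}<r<t_j$, the Markov property at time $t_j-r$, Lemma \ref{fdd} and (\ref{rec}) give
\begin{equation}\label{N}
\mathbb{N}^*_x(1-e^{-\Phi_r(X)})=V^*_{t_j-r}u^*_{t_j}(x)=u^*_r(x).
\end{equation}

\subsection{Rates for prolific individuals}

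For $n\geq1$ define a measure on $[0,\infty)$ by
\[
m_n(\dd y)=\beta\lambda^*\mathbf{1}_{\{n=2\}}\delta_0(\dd y)+\frac{1}{\lambda^*}\frac{(\lambda^*y)^n}{n!}e^{-\lambda^*y}\,\Pi(\dd y).
\]
In particular $m_1(\dd y)=ye^{-\lambda^*y}\Pi(\dd y)$. Since $\psi(\lambda^*)=0$,
\[
q:=\sum_{n\geq2}\|m_n\|=\beta\lambda^*+\frac1{\lambda^*}\int\big(1-e^{-\lambda^*y}-\lambda^*ye^{-\lambda^*y}\big)\Pi(\dd y)=\psi'(\lambda^*).
\]
For $n\geq2$ write $m_n=q\,p_n\,\eta_n$, where $p_n\geq0$ and $\eta_n$ is a probability measure. Then $q$, $(p_n)_{n\geq2}$ and $\eta_n$ are the branching rate, the offspring distribution and the law of the branch point mass in \cite{DW,BKM}.

\section{Backbone decomposition}\label{decomp}

\subsection{The dressed backbone}

\begin{definition}\label{def}
The {\it backbone} is a branching particle system in which, independently of the others, each individual moves as $\xi$ for an exponential time of rate $q$, and is then replaced on the spot by $n\geq2$ children with probability $p_n$. Its configuration at time $t$ is the atomic measure $Z_t$.

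Given the backbone, each individual independently produces {\it immigrants} $(s,\omega)$, consisting of a time and a measure-valued path, in three independent ways. Write $z(s)$ for the position of the individual.
\begin{description}
\item[(i) Continuous immigration:] during its life, as a Poisson point process with intensity $2\beta\,\dd s\,\mathbb{N}^*_{z(s)}(\dd\omega)$.
\item[(ii) Discontinuous immigration:] during its life, as a Poisson point process with intensity $\dd s\int m_1(\dd y)\,\mathbb{P}^*_{y\delta_{z(s)}}(\dd\omega)$.
\item[(iii) Branch point immigration:] if it dies at time $s$ with $n$ children, one immigrant at time $s$ with law $\int\eta_n(\dd y)\,\mathbb{P}^*_{y\delta_{z(s)}}(\dd\omega)$.
\end{description}
The descendants of one ancestor, itself included, form with their immigrants a {\it dressed tree}. Now start the backbone at time $0$ from $\nu=\sum_{l=1}^N\delta_{x_l}$, let $\widetilde X$ be independent with law $\mathbb{P}^*_\mu$, and set
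\[
\Lambda_t=\widetilde X_t+\sum_{(s,\omega):\,s\leq t}\omega_{t-s}.
\]
The law of this system is denoted by $\mathbf{P}_{\mu\times\nu}$.
\end{definition}

This is Definition 1 of \cite{BKM}. (The asterisk in (iii) is missing from the arXiv text of that definition, but is present in the surrounding discussion and in the proof.) We do not assume in advance that $\Lambda_t$ or $Z_t$ is finite, and we use the convention $e^{-\infty}=0$.

Fix $h\in bp(\R^d)$. For a dressed tree whose ancestor is born at the point $x$ at time $r\leq T$, put
\[
w_r(x)=\mathbf{E}\Big(\exp\Big\{-\sum_{(s,\omega)}\Phi_s(\omega)-\la h,Z_T\ra\Big\}\Big)\in[0,1].
\]
The trees of different ancestors are independent of one another and of $\widetilde X$, so
\begin{equation}\label{product}
\mathbf{E}_{\mu\times\nu}(e^{-\Phi_0(\Lambda)-\la h,Z_T\ra})=e^{-\la u^*_0,\mu\ra}\prod_{l=1}^Nw_0(x_l).
\end{equation}
Everything rests on the following statement, which is proved in Section \ref{keyproof}.

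\begin{theorem}\label{key}
The bounded non-negative function $u=u^*+\lambda^*(1-w)$ solves (\ref{multi}) with $f_k$ replaced by $f_k+\lambda^*(1-e^{-h})$.
\end{theorem}

\subsection{Decomposition of the superprocess}

Let $\mathbf{P}_\mu$ be the law obtained by taking for $\nu$ a Poisson random measure with intensity $\lambda^*\mu$. The first assertion below is the main theorem of \cite{BKM}, numbered Theorem 2 there. As in that paper, equality in law refers to finite-dimensional distributions.

\begin{theorem}\label{main}
For every $\mu\in\mathcal{M}_F(\R^d)$, the process $\Lambda$ under $\mathbf{P}_\mu$ is a Markov process, and its law is that of $X$ under $\mathbb{P}_\mu$. Moreover, given $(\Lambda_s)_{s\leq T}$, the measure $Z_T$ is a Poisson random measure with intensity $\lambda^*\Lambda_T$.
\end{theorem}

\begin{proof}
Average (\ref{product}) over $\nu$, and then apply Theorem \ref{key} and Lemma \ref{fdd}:
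\begin{equation}\label{final}
\mathbf{E}_\mu(e^{-\Phi_0(\Lambda)-\la h,Z_T\ra})=e^{-\la u^*_0+\lambda^*(1-w_0),\mu\ra}=\mathbb{E}_\mu(e^{-\Phi_0(X)-\lambda^*\la1-e^{-h},X_T\ra}).
\end{equation}
The times $t_i$ and the functions $f_i$ are arbitrary. Taking $h=0$ shows that each $\Lambda_t$ is almost surely finite and that $\Lambda$ and $X$ have the same finite-dimensional distributions. In particular $\Lambda$ is Markov. We may now replace $X$ by $\Lambda$ on the right of (\ref{final}). A monotone class argument gives
\[
\mathbf{E}_\mu(e^{-\la h,Z_T\ra}\mid\Lambda_s,\,s\leq T)=e^{-\lambda^*\la1-e^{-h},\Lambda_T\ra},
\]
which is the last assertion.
\end{proof}

Theorem 1 of \cite{BKM}, which concerns deterministic $\nu$, also follows. It is the case $k=1$, $f_0=0$ of (\ref{product}) and of the next corollary, with $e^{-v_{f,h}(\cdot,t)}=w_{T-t}$.

\begin{corollary}\label{cor}
The function $w$ is the only $[0,1]$-valued solution of
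\begin{equation}\label{weq}
w_r=\cP_{T-r}[e^{-h}]+\frac1{\lambda^*}\int_r^T\cP_{s-r}[\psi^*(u^*_s-\lambda^*w_s)-\psi^*(u^*_s)]\,\dd s,\qquad0\leq r\leq T,
\end{equation}
and $\Lambda_T$ is $\mathbf{P}_{\mu\times\nu}$-almost surely finite.
\end{corollary}

\begin{proof}
In view of the equation for $u^*$, a $[0,1]$-valued function $w$ solves (\ref{weq}) if and only if $u^*+\lambda^*(1-w)$ solves the equation of Theorem \ref{key}. That equation has only one solution, by Lemma \ref{fdd}. Next take $f_k$ equal to a constant $\theta$ and all other test functions zero. Then $u^*_0+\lambda^*(1-w_0)=V_T\theta$, which decreases to $0$ as $\theta\downarrow0$. Both summands are non-negative, so (\ref{product}) tends to $1$.
\end{proof}

\subsection{Infinite mean}\label{infinite}

Definition \ref{def} involves only the rates $m_n$ and the mechanism $\psi^*$, which always has finite mean. It therefore makes sense when $\psi'(0+)=-\infty$.

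\begin{theorem}\label{inf}
Assume (\ref{ass}) and $\psi'(0+)=-\infty$. On every bounded time interval, (\ref{mild}) has exactly one bounded non-negative solution. There is a Markov process $X$ in $\mathcal{M}_F(\R^d)$ satisfying (\ref{laplace}), and Theorems \ref{key} and \ref{main} and Corollary \ref{cor} remain true.
\end{theorem}

When $\xi$ does not move, $\|X\|$ is the continuous-state branching process with mechanism $\psi$, and we recover Theorem 3 of \cite{BKM}. A superprocess with Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$ and stable motion was constructed earlier by Fleischmann and Sturm \cite{FS}.

\section{Proof of Theorems \ref{key} and \ref{inf}}\label{proofs}

\subsection{Proof of Theorem \ref{key}}\label{keyproof}

{\it Step 1: Campbell's formula along one line.} In the dressed tree rooted at $(r,x)$, follow the ancestor, its first child, the first child of that child, and so on. Every individual has children, so this line never ends. Its branching times form a Poisson process of rate $q$. Whatever these times are, the Markov property shows that the successive pieces of trajectory join up to a copy of $\xi$ started at $(r,x)$.

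Hence, given $\xi$, the branch points of the line, marked by their number of children $n\geq2$ and their immigrant mass $y$, are Poisson with intensity $\dd s\,qp_n\eta_n(\dd y)=\dd s\,m_n(\dd y)$. The intensities in (i) and (ii) do not depend on where the branch points fall. So, given $\xi$, these two kinds of immigration are independent Poisson processes along the whole line, independent of the branch points.

To summarise, given $\xi$, what is attached to the line is one Poisson point process with two sorts of atoms:
\begin{itemize}
\item at rate $2\beta\,\dd s\,\mathbb{N}^*_{\xi_s}(\dd\omega)$, an immigrant $\omega$;
\item for each $n\geq1$, at rate $\dd s\,m_n(\dd y)$, an immigrant of law $\mathbb{P}^*_{y\delta_{\xi_s}}$ together with $n-1$ dressed trees rooted at $(s,\xi_s)$, all independent.
\end{itemize}
Every immigrant, and every individual off the line, belongs to exactly one atom.

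In the exponential that defines $w_r(x)$, the line itself contributes the factor $e^{-h(\xi_T)}$, and atoms after time $T$ contribute nothing. An atom of the second sort at time $s\leq T$ contributes a factor with mean $e^{-yu^*_s(\xi_s)}w_s(\xi_s)^{n-1}$. Campbell's formula \cite[Section 3.2]{King} and (\ref{N}) thus give
\begin{equation}\label{line}
w_r(x)=E_{r,x}\Big(e^{-h(\xi_T)}\exp\Big\{-\int_r^Tg_s(\xi_s)\,\dd s\Big\}\Big),
\end{equation}
where
\[
g=2\beta u^*+\sum_{n\geq1}\int(1-e^{-yu^*}w^{n-1})\,m_n(\dd y).
\]
The function $g$ is bounded, since $0\leq g\leq\big(2\beta+\int y\,m_1(\dd y)\big)u^*+q$.

\medskip\noindent
{\it Step 2: computing $gw$.} Put $a=u^*+\lambda^*$, so that $u=a-\lambda^*w$. Summing the exponential series,
\begin{align}
\lambda^*gw&=\beta\lambda^*w\big(2u^*+\lambda^*(1-w)\big)+\int e^{-\lambda^*y}\sum_{n\geq1}\frac{(\lambda^*y)^n}{n!}(w-e^{-yu^*}w^n)\,\Pi(\dd y)\notag\\
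&=\beta\big(a^2-u^2-w(\lambda^*)^2\big)+\int\big(e^{-ay}-e^{-uy}-w(e^{-\lambda^*y}-1)\big)\,\Pi(\dd y)\notag\\
&=\psi(a)-\psi(u)-w\psi(\lambda^*)\notag\\
&=\psi^*(u^*)-\psi(u).\label{algebra}
\end{align}
In the third line, the linear terms of (\ref{psi}) cancel because $a-u-w\lambda^*=0$.

\medskip\noindent
{\it Step 3: conclusion.} Along each trajectory,
\[
e^{-\int_r^Tg_t(\xi_t)\dd t}=1-\int_r^Tg_s(\xi_s)\,e^{-\int_s^Tg_t(\xi_t)\dd t}\,\dd s .
\]
Insert this in (\ref{line}), use the Markov property of $\xi$ at time $s$, and recognise (\ref{line}) at $(s,\xi_s)$. We obtain $w_r=\cP_{T-r}[e^{-h}]-\int_r^T\cP_{s-r}[g_sw_s]\,\dd s$. By (\ref{algebra}) and $\cP_t1=1$, this reads
\[
\lambda^*(1-w_r)+\int_r^T\cP_{s-r}[\psi(u_s)-\psi^*(u^*_s)]\,\dd s=\cP_{T-r}[\lambda^*(1-e^{-h})].
\]
Adding the equation
\[
u^*_r+\int_r^T\cP_{s-r}[\psi^*(u^*_s)]\,\dd s=\sum_{i:\,t_i\geq r}\cP_{t_i-r}f_i
\]
that defines $u^*$ proves the theorem. \hfill$\square$

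\subsection{Proof of Theorem \ref{inf}}\label{infproof}

The proof just given used the superprocess only for the mechanism $\psi^*$, so Theorem \ref{key} remains true. With $k=1$, $f_0=h=0$ and $f_1=f$, it provides the bounded non-negative solution $t\mapsto u_{T-t}$ of (\ref{mild}) on $[0,T]$.

For uniqueness, take two solutions with values in $[0,M]$, where $M\geq\lambda^*$, and put $c=\psi'(M)>0$. Since $\psi$ is convex and $\psi(0)=0$, for $0\leq b\leq b+\delta\leq M$ we have
\[
\psi(\delta)\leq\psi(b+\delta)-\psi(b)\leq c\delta,\qquad\text{hence}\qquad|\psi(b+\delta)-\psi(b)|\leq\rho(\delta):=2c\delta-\psi(\delta).
\]
The function $\rho$ is increasing on $[0,M]$, and we extend it by a constant beyond $M$. As $\delta\downarrow0$ we have $\rho(\delta)\sim|\psi(\delta)|$, so $\int_{0+}\dd\delta/\rho(\delta)=\infty$ by (\ref{ass}). Let $D(t)$ be the supremum distance between the two solutions up to time $t$. Then (\ref{mild}) gives
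\[
D(t)\leq G(t):=\int_0^t\rho(D(s))\,\dd s .
\]
Following Osgood, we note that $G'\leq\rho(\varepsilon+G)$ almost everywhere, so that $\int_\varepsilon^{\varepsilon+G(t)}\dd\delta/\rho(\delta)\leq t$ for every $\varepsilon>0$. Letting $\varepsilon\downarrow0$ forces $G(t)=0$, and so $D(t)=0$.

It follows, as in Lemma \ref{fdd}, that (\ref{multi}) is equivalent to (\ref{rec}). By Theorem \ref{key} and the first equality in (\ref{final}),
\[
\mathbf{E}_\mu(e^{-\Phi_0(\Lambda)})=e^{-\la u_0,\mu\ra},\qquad\text{with $u$ given by (\ref{rec}).}
\]
In particular $\Lambda$ satisfies (\ref{laplace}). As $\theta\downarrow0$, the function $V_t\theta$ therefore decreases, and its limit solves (\ref{mild}) with $f=0$. By uniqueness the limit is $0$, so $\Lambda_t$ is almost surely finite.

By (\ref{rec}), $u_0$ does not change if we drop the time $t_k$ and add $V_{t_k-t_{k-1}}f_k$ to $f_{k-1}$. A monotone class argument then gives, for $s<t$,
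\[
\mathbf{E}_\mu(e^{-\la f,\Lambda_t\ra}\mid\Lambda_r,\,r\leq s)=e^{-\la V_{t-s}f,\Lambda_s\ra}.
\]
So $\Lambda$ is itself a Markov process of the required kind. We now have (\ref{mild}), (\ref{laplace}) and the Markov property, and the proofs of Lemma \ref{fdd}, Theorem \ref{main} and Corollary \ref{cor} apply unchanged. So does the description of $\mathbb{P}^*_\mu$ in Section \ref{super}, with $\mathcal{E}$ defined through a right-continuous version of the total mass. \hfill$\square$

\end{document}
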